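\documentclass{article}
\usepackage[margin=35mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{notation}{Notation}

\title{A short proof of the collision theorem\\ for binary and ternary digit sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spiegelhofer proved that, for every $\delta>0$, there are $\gg N^{\log3/\log4-\delta}$ integers below $N$ whose binary and ternary digit sums agree. We give a short, elementary and self-contained proof of this theorem. It rests on the observation that both digit sums of $(2^m-1)(3^\ell-1)$ can be written down exactly when $2^m\le 3^\ell<2^{m+1}$.
\end{abstract}

\section{Introduction and main result}

Few exact relations are known between the expansions of an integer in two multiplicatively independent bases. This remains true if we keep only the sum $s_q(n)$ of the base-$q$ digits of $n$. Senge and Straus~\cite{SS} showed that $s_2(n)+s_3(n)$ tends to infinity, and Stewart~\cite{Stewart} made this effective. For typical $n$ the two sums behave like independent random variables: see Kim~\cite{Kim} for their distribution in residue classes, and Drmota~\cite{Drmota} for a local limit theorem.

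Following~\cite{Sp}, we say that $n$ is a \emph{collision} if $s_2(n)=s_3(n)$. Collisions are not typical. For most $n<N$ the two sums lie near $\log_4N$ and $\log_3N$ respectively, and their fluctuations, of order $\sqrt{\log N}$, are much too small to close the gap. Deshouillers, Habsieger, Laishram, and Landreau~\cite{DHLL} drew attention to the question whether there are infinitely many collisions, and found many $n$ with $\lvert s_2(n)-s_3(n)\rvert\le0.1457205\log n$. La Bret\`eche, Stoll, and Tenenbaum~\cite{BST} then proved that every positive real number, in particular $1$, is a limit point of $s_3(n)/s_2(n)$. The question was settled by Spiegelhofer~\cite{Sp}, to whom the bound~\eqref{eqn_main} below is due.

\begin{theorem}\label{thm_main}
Let $\theta=\log3/\log4=0.792\ldots$. There is an absolute constant $C$ such that
\begin{equation}\label{eqn_precise}
\#\bigl\{n<N:s_2(n)=s_3(n)\bigr\}\ge N^\theta\exp\bigl(-C\sqrt{\log N}\bigr)
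\end{equation}
for all $N\ge2$. In particular, there are infinitely many collisions, and for every $\delta>0$,
\begin{equation}\label{eqn_main}
\#\bigl\{n<N:s_2(n)=s_3(n)\bigr\}\gg_\delta N^{\theta-\delta}.
\end{equation}
\end{theorem}

The proof in~\cite{Sp} has three parts. First, a residue class and a family of shifts are built so that the shifts change $s_2-s_3$ by prescribed multiples of a modulus, up to a parity error. Second, the class is thinned out by a power of three, which brings the mean values of $s_2$ and $s_3$ together. Third, exponential sums are estimated in order to show that $s_2-s_3$ is equidistributed with respect to that modulus. A separate argument removes the parity error.

Two later papers prove more, by deeper methods. Drmota and Spiegelhofer~\cite{DS} obtain a local limit theorem for $(s_2(3^Kn),s_3(n))$, using Baker's theorem and the $p$-adic subspace theorem. Jelinek~\cite{Jelinek} combines the three-part plan with the subspace theorem to treat all pairs of multiplicatively independent bases and all positive rational ratios of the digit sums; for collisions in bases $2$ and $3$, the exponent he states is larger than $\theta$.

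Our contribution is a simpler proof of Theorem~\ref{thm_main}, not a better bound. We show by an explicit formula that $s_2-s_3$ takes \emph{every} value $-v\le0$ at an integer with $\mathcal O(v)$ digits. Any small surplus of $s_2$ over $s_3$ can therefore be cancelled by writing such an integer into a block of final zeros. This replaces the first part of the proof in~\cite{Sp}, and makes the third part and the parity argument unnecessary. Of the second part we need only a bound for a mean deviation.

\begin{remarks}
Thinning out by a power of three and then correcting by a small shift is Spiegelhofer's strategy. Proposition~\ref{prp_mean} is a first-moment version of his concentration argument~\cite[Section~2.3]{Sp}, and we prove it by the same splitting of the digits. The identity~\eqref{eqn_complement} for multiples of $q^j-1$ is classical. Identities of this kind underlie the work of Stolarsky~\cite{Stolarsky} on digit sums of multiples, and that of Melfi~\cite{Melfi} and of Hare, Laishram, and Stoll~\cite{HLS} on the equation $s_q(n)=s_q(n^2)$. The step that appears to be new is to apply~\eqref{eqn_complement} to one number in two bases at once (Proposition~\ref{prp_correct}). No result from these papers is assumed below.
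\end{remarks}

\medskip\noindent
\textbf{Plan of the paper.}
In Section~\ref{sec_proofs} we state two propositions. We deduce the theorem from them in Section~\ref{sec_deduce} and prove them in Sections~\ref{sec_correct} and~\ref{sec_mean}. Section~\ref{sec_open} lists two questions.

\begin{notation}
We write $\log$ for the natural logarithm and $\log_q$ for the logarithm to base $q$. Digit sums are taken of nonnegative integers, and
\[f(n)\coloneqq s_2(n)-s_3(n).\]
Implied constants are absolute unless a subscript indicates otherwise.
\end{notation}

\section{Proofs}\label{sec_proofs}

Concatenating two strings of digits adds their digit sums:
\begin{equation}\label{eqn_concat}
s_q(q^jx+y)=s_q(x)+s_q(y)\qquad(x\ge0,\ 0\le y<q^j).
\end{equation}
In particular $s_q(q^jx)=s_q(x)$. Using~\eqref{eqn_concat} in both bases, we get
\begin{equation}\label{eqn_additive}
f(n+L)=f(n)+f(L)\qquad\text{if }2^a3^b\mid n\text{ and }0\le L<\min(2^a,3^b).
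\end{equation}
We produce collisions in two steps.
\begin{enumerate}
\item ``Centering'': choose $a$ and $b$ so that $f(n)$ is small and nonnegative for at least half of the multiples $n$ of $2^a3^b$ in the range considered.
\item ``Cancelling'': add to each such $n$ a small integer $L$ with $f(L)=-f(n)$.
\end{enumerate}
Each step rests on one proposition.

\begin{proposition}\label{prp_mean}
Let $q\in\{2,3\}$. Let $A$ and $K$ be integers with $1\le A\le K$, $K\ge2$, and $\gcd(A,q)=1$. Then
\[
\frac1K\sum_{0\le k<K}\Bigl\lvert s_q(Ak)-\frac{q-1}2\log_q(AK)\Bigr\rvert\le25\sqrt{\log K}.
\]
\end{proposition}

\begin{proposition}\label{prp_correct}
For every integer $v\ge0$ there is an integer $L_v$ such that
\[0\le L_v<2^{8v}\quad\text{and}\quad f(L_v)=-v.\]
\end{proposition}

\subsection{Deducing Theorem~\ref{thm_main} from the two propositions}\label{sec_deduce}

Since $0$ is a collision and we may enlarge $C$, it suffices to treat large $N$. Set
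\[
h=\bigl\lceil200\sqrt{\log N}\bigr\rceil,\qquad a=16h,\qquad b=\bigl\lceil(1-\theta)\log_3N\bigr\rceil+9h,
\]
and let $M=2^a3^b$ and $K=\lfloor N/M\rfloor$. Then
\begin{equation}\label{eqn_sizes}
2^a=e^{\mathcal O(h)},\qquad 3^b=N^{1-\theta}e^{\mathcal O(h)},\qquad K=N^\theta e^{\mathcal O(h)}.
\end{equation}
As $0<1-\theta<\theta$, we have $2^a\le3^b\le K$ and $N/2<MK\le N$ for large $N$.

\emph{Centering.} We have $f(Mk)=s_2(3^bk)-s_3(2^ak)$. Apply Proposition~\ref{prp_mean} with $(q,A)=(2,3^b)$ and with $(q,A)=(3,2^a)$. It shows that the mean of $\lvert f(Mk)-\mu\rvert$ over $0\le k<K$ is at most $50\sqrt{\log N}$, where
\[
\mu=\log_4(3^bK)-\log_3(2^aK)=b-\frac a2-(1-\theta)\log_3(MK).
\]
Our choice of $a$ and $b$ gives $h\le\mu\le h+2$. Hence
\[
\frac1K\sum_{0\le k<K}\lvert f(Mk)-h\rvert\le50\sqrt{\log N}+2\le\frac h2.
\]
At most half of the summands can exceed $h$. So at least $K/2$ integers $k\in[0,K)$ satisfy
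\[0\le f(Mk)\le2h.\]

\emph{Cancelling.} Take such a $k$ and put $v=f(Mk)$. By Proposition~\ref{prp_correct} we have $L_v<2^{16h}=2^a\le3^b$, so~\eqref{eqn_additive} applies and gives
\[f(Mk+L_v)=v-v=0.\]
This collision lies in the interval $[Mk,M(k+1))$. These intervals are disjoint and contained in $[0,N)$. There are therefore at least $K/2$ collisions below $N$, and~\eqref{eqn_precise} follows from~\eqref{eqn_sizes}.\qed

\subsection{Digit sums of multiples --- proof of Proposition~\ref{prp_mean}}\label{sec_mean}

Put $c=(q-1)/2$. If $x$ is chosen uniformly from $\{0,\ldots,q^t-1\}$, its $t$ digits are independent, each with mean $c$ and variance at most $1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn_block}
\sum_{0\le x<q^t}\lvert s_q(x)-ct\rvert\le q^t\sqrt t.
\end{equation}

Let $i$ and $j$ be the least integers with $q^i\ge A$ and $q^j\ge K$, so that $0\le i\le j$. For $0\le k<K$ write
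\[Ak=q^ix+y,\qquad0\le y<q^i.\]
Then $x\le k<q^j$, and $s_q(Ak)=s_q(x)+s_q(y)$ by~\eqref{eqn_concat}. Each value of $x$ arises from at most $q$ values of $k$, because an interval of length $q^i<qA$ contains at most $q$ multiples of $A$. Each value of $y$ arises from at most $q^{j-i}$ values of $k$, because $A$ is coprime to $q$ and so $y$ determines $k$ modulo $q^i$. Applying~\eqref{eqn_block} to $x$ and to $y$, and using $q^j<3K$, we obtain
\[
\sum_{0\le k<K}\lvert s_q(Ak)-c(i+j)\rvert\le q\cdot q^j\sqrt j+q^{j-i}\cdot q^i\sqrt i\le12K\sqrt j.
\]
Finally, $c(i+j)$ differs from $c\log_q(AK)$ by less than $2$, and $1\le j\le3\log K$. The mean in the proposition is thus at most $12\sqrt j+2\le14\sqrt j\le25\sqrt{\log K}$.\qed

\subsection{Exact values of $f$ --- proof of Proposition~\ref{prp_correct}}\label{sec_correct}

Let $1\le k\le q^j$. We have $(q^j-1)k=q^j(k-1)+(q^j-k)$. The numbers $k-1$ and $q^j-k$ add up to $q^j-1$, so their digits add up to $q-1$ in each of the $j$ places. By~\eqref{eqn_concat},
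\begin{equation}\label{eqn_complement}
s_q\bigl((q^j-1)k\bigr)=(q-1)j\qquad(1\le k\le q^j).
\end{equation}

Take $L_0=0$. For $v\ge1$, let $\ell\ge1$ be the least integer with $(4/3)^\ell>2^{v-1}$. Since $4/3<2$, we have $2^{v-1}<(4/3)^\ell\le2^v$. With $m=2\ell-v$, these inequalities read
\[2^m\le3^\ell<2^{m+1},\]
and in particular $m\ge1$. Define
\[L_v\coloneqq(2^m-1)(3^\ell-1).\]
As $1\le2^m-1\le3^\ell$, identity~\eqref{eqn_complement} in base $3$ gives $s_3(L_v)=2\ell$. As $(3^\ell-1)/2$ is an integer in $[1,2^m]$, the same identity in base $2$ gives $s_2(L_v)=s_2(L_v/2)=m$. Hence
\[f(L_v)=m-2\ell=-v.\]
Since $9<(4/3)^8$, we also have $L_v<9^\ell<(4/3)^{8\ell}\le2^{8v}$. This proves Proposition~\ref{prp_correct} and completes the proof of Theorem~\ref{thm_main}.\qed

\begin{remarks}
The first correcting terms are $L_1=2$, $L_2=390$, and $L_3=30734$. For example, $n=2^93^{12}$ has $s_2(n)=10$ and $s_3(n)=8$, while
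\[L_2=15\cdot26=(\mathtt{110000110})_2=(\mathtt{112110})_3\]
fits into the final zeros of $n$ in both bases. Thus $n+390$ is a collision, with both digit sums equal to $14$.

The proof also gives a way of sampling collisions. For large $N$, choose $k<K$ uniformly at random and compute $v=f(Mk)$. With probability at least $1/2$ we have $0\le v\le2h$, and then $Mk+L_v$ is a collision.
\end{remarks}

\section{Open problems}\label{sec_open}
\begin{enumerate}
\item The terms $L_v$ are explicit, but the multiplier $k$ is found by averaging. Is there a closed formula for an infinite family of collisions? This is a form of the construction problem posed in~\cite{Sp}.
\item In Section~\ref{sec_correct} we used that $3^\ell-1$ is divisible by the other base. Find an equally explicit substitute for the numbers $L_v$ for an arbitrary pair of coprime bases.
\end{enumerate}

\end{document}
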